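\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Replace}{\textsc{Replace}}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\Merge}{\textsc{Merge}}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\set{\{}{\}}
\SetKwProg{Proc}{Procedure}{}{}

\title{Proportionally Fair Clustering with Constant Recourse}
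\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A choice of $k$ centers for $n$ agents is proportionally fair, or in the core, if no $n/k$ agents can name a single center that all of them prefer. Constant approximations to the core are known in every metric space, but the algorithms that attain them assume a fixed population. Running such an algorithm again after one agent leaves can replace almost all the centers.

We show that this instability is avoidable. Our main result is a deterministic polynomial-time algorithm that maintains a constant approximation to the core under arbitrary arrivals and departures, while replacing only a constant number of centers after each of them. The bound holds in the worst case and is independent of $n$, $k$, and the metric. The algorithm uses exactly $k$ centers and protects every group of at least $n/k$ agents, where $n$ is the current size of the population. The same centers give constant approximations to individual fairness and to the transferable core.
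\end{abstract}

\section{Introduction}\label{sec:intro}

In many uses of clustering, the data points are people and the centers are resources that they share, such as clinics or transit stops. A natural requirement is then \emph{proportional fairness}~\citep{CFLM19}. When $k$ centers serve $n$ agents, any $n/k$ of the agents are entitled to one center, so they should not all be able to gain by taking it and placing it elsewhere. A set of centers with this property is said to be in the \emph{core}. The core can be empty, but the Greedy Capture algorithm of \citet{CFLM19} approximates it within a factor of $1+\sqrt2$ in every metric space.

In these applications the population changes, and centers are costly to move. The literature on \emph{consistent clustering}~\citep{LV17} measures this cost by the \emph{recourse} of an algorithm, which is the number of centers it replaces when one point is inserted or deleted. For the $k$-center objective, a constant approximation can be maintained with constant worst-case recourse~\citep{LHGJR24,FS25}. This has no consequence for fairness, since a good $k$-center solution can be arbitrarily far from the core.

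There is also reason to doubt that the core is as stable as $k$-center. A $k$-center solution is judged at a single distance scale. The core imposes constraints at all scales simultaneously, because a dense group is owed a closer center than a sparse one, and one agent can be pivotal at every scale. Moreover, the entitlement depends on $n$. A single departure can lower $\ceil{n/k}$ and thereby create entitled groups all over the space. This leads to our question:
\emph{Can a constant approximation to the core be maintained with constant recourse?}

\subsection{Our Results}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
\toprule
& \textbf{Updates} & \textbf{Core approximation} & \textbf{Worst-case recourse}\\
\midrule
Rerunning Greedy Capture & arrivals, departures & $1+\sqrt2$ & at least $k-1$\\
Corollary~\ref{cor:moves} & relocations & $4609$ & $5$\\
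Theorem~\ref{thm:main} & arrivals, departures & $9217$ & $64$\\
\bottomrule
\end{tabular}
\caption{Core approximation and recourse in general metric spaces. We have not tried to optimize the constants.}
\label{tab:results}
\end{table}

We answer the question affirmatively. Table~\ref{tab:results} lists the bounds. Our algorithms are deterministic, so the guarantees hold even when updates are chosen in response to the current centers. The recourse is optimal up to a constant factor. We prove a covering property that is stronger than the core, and that also yields individual fairness~\citep{JKL20} and the transferable core~\citep{LLSWW21} up to constant factors.

First, we show that Greedy Capture is unstable already on the line, and identify three obstacles to repairing a solution locally (Section~\ref{sec:gc}). Then, we solve the problem when the size of an entitled group, which we call the \emph{quota}, is fixed (Section~\ref{sec:fixed}). Here a center opened for a dense group also serves sparser groups around it, and these must switch centers when the dense group moves. The main step is to bound the total distance that they are dragged while doing constant work per update. Finally, we let the quota follow the population, by interpolating between the solutions for consecutive quotas (Section~\ref{sec:quota}).

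\subsection{Related Work}\label{sec:related}

\citet{CFLM19} define the core for clustering and prove the $1+\sqrt2$ bound. \citet{MS20} obtain better bounds in Euclidean spaces and on trees. \citet{CDO26a} give a lower bound of $2.1508$ for general metrics, and \citet{CDO26b} show that the optimal factor is $2$ when every agent's location is a feasible center. \citet{LLSWW21} study coalitions that care about their total distance, and \citet{ALCV24} study groups entitled to several centers. \citet{KP24} relate these notions to one another and to the individual fairness of \citet{JKL20}. Our Proposition~\ref{prop:cover} is a simple implication of the same kind. All of these works treat a fixed population.

Consistent clustering was introduced by \citet{LV17}; see \citet{FLNS21} and \citet{BCGLP24} for $k$-median and related objectives. Closest to our work are the fully dynamic $k$-center algorithms of \citet{LHGJR24} and \citet{FS25}. The latter maintains a $50$-approximation with one swap per update. From these papers we borrow the idea that the replacement of a deleted center inherits responsibility for the old cluster (the ``zombie'' centers of \citet{FS25}). We use it at each distance scale separately.

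Several papers study proportionality under change. \citet{DP25} maintain proportional outcomes, including clusterings, when candidates come and go but the agents stay fixed. \citet{KSS25} give a randomized rule for approval elections that makes few changes in expectation when the ballots are modified. \citet{KM26} select a sequence of panels from a fixed population. To our knowledge, no constant approximation to the core with worst-case recourse $o(k)$ under agent updates was known.

\section{Preliminaries}\label{sec:prelims}

\subsection{Dynamic Clustering Model}

We are given a metric space with distance function $d$, a finite set $\calM$ of feasible centers in it, and an integer $k$ with $1\le k\le|\calM|$. The set of agents $\calN$ is initially empty, and $n=|\calN|$ always denotes its current size. An \emph{update} either inserts an agent at an arbitrary point of the space or deletes an agent. Several agents may share a location.

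A \emph{clustering} is a set $X\subseteq\calM$ with $|X|=k$, and we write $d(y,X)=\min_{x\in X}d(y,x)$. An algorithm outputs a clustering after each update, without knowing future updates. It has \emph{recourse} $c$ if every two consecutive outputs $X$ and $X'$ satisfy $|X'\setminus X|\le c$. Polynomial time means time per update polynomial in $n$, $|\calM|$, and the logarithm of the ratio between the largest and smallest distances in $\calM$.

\subsection{Proportional Fairness Guarantees}

\begin{definition}[The Core]
Let $\alpha\ge1$. A clustering $X$ is in the \emph{$\alpha$-core} if, for every $y\in\calM$ and every nonempty $S\subseteq\calN$ with $|S|\ge n/k$, some $i\in S$ has $d(i,X)\le\alpha\cdot d(i,y)$.
\end{definition}

For an integer $q\ge1$, let $\rho_q(y)$ be the distance from $y$ to its $q$-th nearest agent, with $\rho_q(y)=\infty$ if $n<q$. The current \emph{quota} is $q(n)=\max\set{1,\ceil{n/k}}$.

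\begin{definition}[Covering]
A clustering $X$ is \emph{$\gamma$-covering} if $d(y,X)\le\gamma\cdot\rho_{q(n)}(y)$ for all $y\in\calM$.
\end{definition}

Individual fairness with factor $\gamma$ asks for this inequality at the location of every agent. It therefore follows from $\gamma$-covering whenever the agents reside at feasible centers. Covering also implies the core and its transferable version.

\begin{proposition}\label{prop:cover}
Every $\gamma$-covering clustering $X$ is in the $(1+\gamma)$-core. Moreover, for every $\beta>1$, every $y\in\calM$, and every $S\subseteq\calN$ with $|S|\ge\beta n/k$,
\[
\sum_{i\in S}d(i,X)\le\Bigl(1+\frac{\gamma\beta}{\beta-1}\Bigr)\sum_{i\in S}d(i,y).
\]
\end{proposition}
\begin{proof}
Assume $n\ge1$, fix $y\in\calM$, and let $\rho=\rho_{q(n)}(y)$. Every agent $i$ has $d(i,X)\le d(i,y)+\gamma\rho$. At most $q(n)-1<n/k$ agents have $d(i,y)<\rho$. Hence a group of size at least $n/k$ has a member with $d(i,y)\ge\rho$, which proves the first claim. If $|S|\ge\beta n/k$, then $\sum_{i\in S}d(i,y)\ge(|S|-n/k)\rho\ge(1-1/\beta)|S|\rho$, which proves the second.
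\end{proof}

\subsection{Levels}

Rescale the metric so that distinct points of $\calM$ are more than $36$ apart. Let $B=256$, and let $J\ge0$ be the least integer such that $B^J$ is at least the diameter of $\calM$. The \emph{levels} are $0,1,\dots,J$. A point $y\in\calM$ is \emph{$\ell$-heavy} for quota $q$ if $\rho_q(y)\le B^\ell$.

\begin{lemma}\label{lem:levels}
Let $1\le c\le36$, and let $X$ be a clustering such that $d(y,X)\le cB^\ell$ for every level $\ell$ and every $y$ that is $\ell$-heavy for quota $q(n)$. Then $X$ is $cB$-covering.
\end{lemma}
\begin{proof}
Let $y\in\calM$ and $\rho=\rho_{q(n)}(y)$. If $y$ is not $J$-heavy, then $d(y,X)\le B^J<\rho$. Otherwise, let $\ell$ be the lowest level at which $y$ is heavy. If $\ell=0$, then $d(y,X)\le36$, so $y\in X$. If $\ell\ge1$, then $\rho>B^{\ell-1}$, so $d(y,X)\le cB^\ell<cB\rho$.
\end{proof}

\section{Greedy Capture Under Updates}\label{sec:gc}

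Some recourse is unavoidable when $|\calM|>k$. If a single agent arrives at a point of $\calM\setminus X$ while $\calN$ is empty, every finite approximation to the core must open that point. The agent can then leave and the process can be repeated, which forces a swap every two updates.

Greedy Capture needs far more. It grows a ball around every feasible center at the same rate, and opens a center as soon as its ball contains $\ceil{n/k}$ uncaptured agents. Open balls keep growing and capture every agent that they reach.

\begin{proposition}\label{prop:gc}
For every $k\ge2$, there is an instance on the line in which one deletion makes Greedy Capture open $k-1$ new centers.
\end{proposition}
\begin{proof}
Place agents at $a_1<\dots<a_{2k}$ with $a_{t+1}-a_t=1+t/(2k)$, and let the feasible centers be the midpoints $m_t=(a_t+a_{t+1})/2$. The ball around $m_t$ reaches $a_t$ and $a_{t+1}$ at a radius that is below $1$ and increasing in $t$. It reaches no other agent before radius $3/2$. The quota is $2$, so the algorithm opens $m_1,m_3,\dots,m_{2k-1}$. After $a_1$ is deleted, the quota is still $2$, and it opens $m_2,m_4,\dots,m_{2k-2}$.
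\end{proof}

One might instead keep the old solution and repair it near the update. This meets three obstacles.
\begin{enumerate}
\item \emph{A center can serve many groups.} When the group that paid for a center loses a member, many other entitled groups may still depend on that center. We cannot open centers for all of them at once.
\item \emph{Small moves accumulate.} We may let a sparse group use the center of a dense group that overlaps it. But the dense group can migrate in small steps, and one such step can take its center out of range for sparse groups at many different levels.
\item \emph{The quota changes everywhere at once.} When $n$ drops to a multiple of $k$, groups far from the deleted agent can become entitled.
\end{enumerate}
Section~\ref{sec:fixed} deals with the first two obstacles and Section~\ref{sec:quota} with the third.

\section{A Fixed Quota}\label{sec:fixed}

Throughout this section, we fix an integer $q\ge1$, and heaviness refers to quota $q$. The parameter $k$ plays no role in the following theorem.

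\begin{theorem}\label{thm:fixed}
There is a deterministic polynomial-time algorithm that maintains a set $H_q$ of \emph{hosts}, each with a fixed level $\ell(v)$ and a fixed \emph{seat} $s(v)\in\calM$, such that the following hold after every update.
\begin{enumerate}
\item[(a)] $|H_q|\le n/q$, and $s(v)$ is $\ell(v)$-heavy for every $v\in H_q$.
\item[(b)] Every $\ell$-heavy point is within $18B^\ell$ of the seat of a host of level at most $\ell$.
\item[(c)] An insertion adds at most one host to $H_q$, and a deletion adds at most four.
\end{enumerate}
\end{theorem}

This already handles a population of fixed size in which each update relocates one agent.

\begin{corollary}\label{cor:moves}
Under relocations, a clustering in the $4609$-core can be maintained with recourse $5$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:fixed} with $q=q(n)$. Insert the initial agents, and treat each relocation as a deletion followed by an insertion. There are at most $k$ hosts, and at most five are new after each relocation. So five swaps suffice to keep all their seats in $X$. Now apply Lemma~\ref{lem:levels} with $c=18$, and then Proposition~\ref{prop:cover}.
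\end{proof}

\subsection{The Algorithm}

\begin{algorithm}[htb!]
\DontPrintSemicolon
\caption{Hosts and Guests}\label{alg:fixed}
\Proc{\textsc{Insert}$(i)$}{
  Add $i$ to $\calN$\;
  \For{$\ell=0,\dots,J$}{
    \If{some $\ell$-heavy $y$ is more than $8B^\ell$ from all seats and homes of level $\ell$}{
      Create a claim of level $\ell$ with seat and home $y$. The first claim created in this loop is a host, and the later ones are its unmarked guests\;
    }
  }
  \Merge$()$\;
}
\Proc{\textsc{Delete}$(i)$}{
  Remove $i$ from $\calN$\;
  \If{$i$ sponsors a host $v$}{
    Let $z=s(v)$, and list $v$ and its guests by increasing level as $u_1=v,u_2,u_3,\dots$\;
    Call \Replace$(u_1)$, \Replace$(u_2)$, \dots\ until a call creates a host or the list ends\;
    \If{the last call, say \Replace$(u_t)$, created a host}{
      Let $v'$ be a host that it created\;
      \Sweep$(z,\ell(u_t))$\;
      Transfer the remaining guests of $v$ to $v'$\;\label{ln:transfer}
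    }
    \Merge$()$\;
  }
}
\Proc{\Replace$(u)$}{
  Let $\ell=\ell(u)$, and discard the claim $u$\;
  \For{$p\in\set{s(u),h(u)}$}{
    \If{some $\ell$-heavy $y$ with $d(y,p)\le8B^\ell$ is more than $8B^\ell$ from all seats of level $\ell$}{
      Create a host of level $\ell$ with seat $y$ and home $p$\;
    }
  }
}
\Proc{\Sweep$(z,b)$}{
  \For{$\ell=b+1,\dots,J$}{
    \If{some guest $w$ of level $\ell$ has $d(s(w),z)\le2B^\ell$}{\label{ln:visit}
      \leIf{$w$ is unmarked}{mark $w$}{call \Replace$(w)$ and end the sweep}
    }
  }
}
\Proc{\Merge$()$}{
  \While{two hosts $v$ and $v'$ with $\ell(v')<\ell(v)$ share a sponsor}{
    Make $v$ an unmarked guest of $v'$, and make the guests of $v$ guests of $v'$\;\label{ln:merge}
  }
}
\end{algorithm}

Algorithm~\ref{alg:fixed} maintains a set of \emph{claims}. A claim $u$ has a level $\ell(u)$, a seat $s(u)\in\calM$, and a \emph{home} $h(u)\in\calM$, none of which ever changes. It stands for the heavy points of its level that lie near its seat or its home. There are two kinds of claims.
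\begin{itemize}
\item A \emph{host} gets a center at its own seat. When a host of level $\ell$ is created, its seat is $\ell$-heavy, and we pick any $q$ agents within $B^\ell$ of the seat as its \emph{sponsors}.
\item A \emph{guest} has no sponsors and uses the center of a host of lower level. It is either \emph{marked} or \emph{unmarked}, and it keeps this status when it changes hosts.
\end{itemize}
A host can become a guest, but a guest never becomes a host. We write $x(u)$ for the center used by $u$. This is $s(u)$ if $u$ is a host, and the seat of its host otherwise. During a deletion, the guests of the discarded host $v$ are regarded as guests of $v$ until they are discarded or transferred.

\paragraph{Algorithm description:} \Replace\ handles the first obstacle. It passes the region of a discarded claim to at most two new hosts, however many entitled groups that region contains. \Merge\ keeps the sponsor sets disjoint, which bounds the number of hosts. \Sweep\ handles the second obstacle. The marks of the guests near a location act as the bits of a binary counter, and a sweep replaces only one guest. Intuitively, guests that lie $m$ levels above a move are reached at least a $2^{-m}$ fraction of the time, while the move is about $B^m$ times smaller than their scale.

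We show that the following invariants hold after every update.
\begin{enumerate}
\item[(I1)] The seats of distinct claims of level $\ell$ are more than $8B^\ell$ apart, and each such claim has its home within $8B^\ell$ of its seat.
\item[(I2)] Every $\ell$-heavy point is within $8B^\ell$ of the seat or the home of a claim of level $\ell$.
\item[(I3)] The sponsor sets of the hosts are pairwise disjoint subsets of $\calN$.
\item[(I4)] Every guest $u$ has a host of strictly lower level, and $d(s(u),x(u))\le2B^{\ell(u)}$.
\end{enumerate}

\begin{lemma}\label{lem:basic}
Invariant (I1) holds at all times, and (I2) and (I3) hold after every update. Moreover, when a claim $u$ of level $j$ first becomes a guest, its host has lower level and $d(s(u),x(u))\le B^j+B^{j-1}$.
\end{lemma}
\begin{proof}
Invariant (I1) is enforced whenever a claim is created.

For (I2), consider the insertion of an agent $i$. A point that violates (I2) at level $\ell$ has just become $\ell$-heavy, so it lies within $B^\ell$ of $i$. If there are such points, one of them becomes a seat, and the others are within $2B^\ell$ of it. A deletion creates no heavy points, so it remains to check that \Replace$(u)$ preserves (I2). For each $p\in\set{s(u),h(u)}$, either $p$ becomes the home of a new claim of level $\ell=\ell(u)$, or every $\ell$-heavy point within $8B^\ell$ of $p$ is within $8B^\ell$ of an existing seat of level $\ell$. Thus (I2) is preserved.

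For (I3), a deleted agent sponsors at most one host, and that host is discarded. Two hosts of the same level $\ell$ cannot share a sponsor, since their seats would be within $2B^\ell$, contrary to (I1). So the sponsor sets are disjoint when \Merge\ ends.

Finally, when $u$ first becomes a guest, its host $v$ has lower level, and some agent is within $B^j$ of $s(u)$ and within $B^{\ell(v)}$ of $s(v)$. This agent is the inserted agent or the shared sponsor. The last claim follows from the triangle inequality.
\end{proof}

\subsection{Bounding the Drift}

The next lemma establishes (I4). A guest can change hosts many times, and the marks around it can be changed by updates that concern other hosts. We control both effects with one potential function.

\begin{lemma}\label{lem:drift}
At all times, every guest $u$ of level $j$ has a host of lower level and satisfies
\[
d(s(u),x(u))\le B^j+217B^{j-1}<2B^j .
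\]
\end{lemma}
\begin{proof}
We use induction over the steps of the algorithm. Fix a guest $u$ of level $j$. By Lemma~\ref{lem:basic}, the statement holds when $u$ becomes a guest. Afterwards, $u$ changes hosts only through two kinds of \emph{moves}.
\begin{itemize}
\item A \emph{merge of level $b$} occurs when the host of $u$ has level $b$ and becomes a guest in Line~\ref{ln:merge}. Then $b<j$, the new host has level at most $b-1$, and $x(u)$ moves by at most $2B^b$.
\item A \emph{transfer of level $b$} occurs in Line~\ref{ln:transfer}, where $b=\ell(u_t)$. By the induction hypothesis and (I1), the guests of a host have distinct levels, so $b<j$. The new host $v'$ has level $b$. We have $d(z,s(u_t))\le2B^b$ by the induction hypothesis, and $d(s(u_t),s(v'))\le16B^b$ by (I1) and the definition of \Replace. So $x(u)$ moves by at most $18B^b$.
\end{itemize}
In both cases the new host has level below $j$. Let $b_1,\dots,b_r$ be the levels of the moves of $u$ up to and including the current one. We will show that
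\begin{equation}\label{eq:budget}
\sum_{t=1}^r8^{b_t}\le12\cdot8^{j-1}.
\end{equation}
This suffices. Indeed, $B^b=32^b\cdot8^b\le32^{j-1}\cdot8^b$ for $b<j$, so $x(u)$ has moved by at most $18\cdot12\cdot B^{j-1}=216B^{j-1}$ in total. Adding the initial distance of at most $B^j+B^{j-1}$ gives the lemma.

\emph{The potential.} For a level $\ell$ and a point $y$, define
\[
\varphi_\ell(y)=\max_w\ \min\Bigl\{1,\ \max\Bigl\{0,\ 4-\frac{d(y,s(w))}{B^\ell}\Bigr\}\Bigr\},
\]
where $w$ ranges over the marked guests of level $\ell$, and $\varphi_\ell(y)=0$ if there are none. The term of $w$ equals $1$ if $d(y,s(w))\le3B^\ell$, and it is positive only if $d(y,s(w))<4B^\ell$. By (I1), at most one term is positive. Also, $|\varphi_\ell(y)-\varphi_\ell(y')|\le\min\set{1,d(y,y')/B^\ell}$. Let $a$ be the level of the current host of $u$, and set
\[
\Psi=4\cdot8^{a}+\sum_{\ell<j}8^\ell\,\varphi_\ell(x(u)).
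\]
Then $0\le\Psi\le(4+\tfrac87)\,8^{j-1}<5.5\cdot8^{j-1}$. A move of level $b$ changes no marks, so it increases the sum in $\Psi$ by at most
\begin{equation}\label{eq:move}
\sum_{\ell\le b}8^\ell+\sum_{\ell>b}8^\ell\cdot18B^{b-\ell}\le\Bigl(\frac87+\frac{18}{31}\Bigr)8^b<2\cdot8^b .
\end{equation}
Only moves of $u$ and sweeps can increase $\Psi$, because no other operation changes the host of $u$ or produces a marked guest. Say that a sweep \emph{visits} a guest if it finds that guest in Line~\ref{ln:visit}. By (I1), at most one guest of each level meets the condition in that line. We consider three cases.

\emph{Case 1: a merge of level $b$.} By \eqref{eq:move}, $\Psi$ changes by at most $2\cdot8^b-4(8^b-8^{b-1})<-8^b$.

\emph{Case 2: a transfer of level $b$, together with the sweep just before it, where the sweep does not visit $u$.} This sweep is \Sweep$(z,b)$ with $z=x(u)$. Since $j>b$ and $d(s(u),z)\le2B^j$, the sweep would visit $u$ if it reached level $j$. So it ends by replacing a marked guest of some level $\ell$ with $b<\ell<j$. Then $\varphi_\ell(z)$ falls from $1$ to $0$, and guests become marked only at levels strictly between $b$ and $\ell$. The sweep therefore changes $\Psi$ by at most
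\[
-8^\ell+\sum_{b<\ell'<\ell}8^{\ell'}\le-8^{b+1}.
\]
The transfer then increases the first term of $\Psi$ by at most $4\cdot8^b$, and the sum by at most $2\cdot8^b$. The total change is at most $-2\cdot8^b$.

\emph{Case 3: any other sweep that does not visit $u$.} Let $z$ be its location. We claim that $\Psi$ does not increase. This is clear unless the sweep marks a guest $w'$ of some level $\ell'<j$ with $d(s(w'),x(u))<4B^{\ell'}$. In that event, $d(z,x(u))<6B^{\ell'}$, and the induction hypothesis gives
\[
d(z,s(u))\le6B^{j-1}+B^j+217B^{j-1}<2B^j .
\]
Again, the sweep would visit $u$ if it reached level $j$. So it ends by replacing a marked guest $w$ of some level $\ell$ with $\ell'<\ell<j$. We have $d(s(w),x(u))\le2B^\ell+6B^{\ell'}<3B^\ell$, so $\varphi_\ell(x(u))$ falls from $1$ to $0$. This lowers $\Psi$ by $8^\ell$, while the new marks raise it by at most $\sum_{\ell''<\ell}8^{\ell''}<8^\ell$.

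\emph{Conclusion.} The first sweep that visits $u$ marks it, and the second discards it. Since $u$ still exists, it has been visited at most once. Set aside that sweep, together with the transfer that follows it if that transfer moves $u$. This transfer contributes at most $8^{j-1}$ to \eqref{eq:budget}. The remaining history of $u$ as a guest consists of at most two intervals. Within each interval, the three cases show that every move of level $b$ accounts for a decrease of at least $8^b$ in $\Psi$, and that no other step increases $\Psi$. So each interval contributes at most $5.5\cdot8^{j-1}$ to \eqref{eq:budget}, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $H_q$ be the set of hosts of Algorithm~\ref{alg:fixed}. Part (a) follows from (I3).

For (b), let $y$ be $\ell$-heavy. By (I1) and (I2), some claim $u$ of level $\ell$ has $d(y,s(u))\le16B^\ell$. By (I4), $d(y,x(u))\le18B^\ell$, and $x(u)$ is the seat of a host of level at most $\ell$.

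For (c), an insertion creates at most one host, and \Merge\ creates none. In a deletion, only two calls to \Replace\ can create hosts: the call on $u_t$ and the call made by the sweep. Each creates at most two.

By (I1), there are at most $(J+1)|\calM|$ claims, and every iteration of \Merge\ removes a host. Hence each update takes polynomial time.
\end{proof}

\section{A Changing Quota}\label{sec:quota}

We now prove our main result.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm with recourse $64$ that maintains a $9216$-covering clustering under insertions and deletions of agents. In particular, this clustering is always in the $9217$-core.
\end{theorem}

We run one copy of Algorithm~\ref{alg:fixed} for every quota $q\ge1$, all on the same updates. A copy with $q>n$ has no hosts and hence no claims, so only $n$ copies need to be stored. Let $Y_q$ be the set of seats of the hosts in $H_q$. Note that $|H_{q(n)}|\le k$. We cannot simply output $Y_{q(n)}$, since it may change completely when the quota changes. Instead, we allow the seats to be represented approximately.

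\begin{definition}[Proxy]
A point $x\in\calM$ is a \emph{proxy} for a host $v$ if $d(x,s(v))\le18B^{\ell(v)}$. A set is \emph{valid} if it contains a proxy for every host in $H_{q(n)}$.
\end{definition}

\begin{lemma}\label{lem:valid}
Every valid clustering $X$ is $9216$-covering.
\end{lemma}
\begin{proof}
Let $y$ be $\ell$-heavy for quota $q(n)$. By Theorem~\ref{thm:fixed}(b), $y$ is within $18B^\ell$ of the seat of a host in $H_{q(n)}$ of level at most $\ell$. Hence $d(y,X)\le36B^\ell$. Apply Lemma~\ref{lem:levels} with $c=36$.
\end{proof}

If $k\le64$, we output any clustering that contains $Y_{q(n)}$. So assume $k>64$. Let $p$ be the positive integer that minimizes $|n-pk|$, with ties broken toward the smaller one, and let
\[
D=|n-pk| .
\]
Then $D\le k/2$, unless $n<k/2$, in which case $p=1$. The quota $q(n)$ equals $p$ if $n\le pk$, and $p+1$ otherwise. The next lemma shows that almost all of $Y_p$ can be used on both sides of $pk$.

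\begin{lemma}\label{lem:target}
We have $|Y_p|\le k+D$, and there is a valid set $T\subseteq Y_p$ with $|T|\le k$ and $|Y_p\setminus T|\le D$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:fixed}(a), $|Y_p|\le n/p\le k+D$. If $n\le pk$, take $T=Y_p$. Otherwise $q(n)=p+1$. The seat of each $v\in H_{p+1}$ is $\ell(v)$-heavy for quota $p+1$, and thus also for quota $p$. By Theorem~\ref{thm:fixed}(b), $Y_p$ contains a proxy for $v$. Choose one for each of the at most $k$ hosts in $H_{p+1}$, and add further points of $Y_p$ until $|T|=\min\set{k,|Y_p|}$.
\end{proof}

We call such a set $T$ a \emph{target}. One point may be the proxy for many hosts, so the target can change substantially in a single update. We therefore fix a target for a while and move toward it gradually.

\begin{lemma}\label{lem:chase}
Let $X$ be a valid clustering, and let $T\subseteq\calM$ be a valid set with $|T|\le k$ and $|T\setminus X|\le30L$, where $L\ge1$ is an integer. Suppose that the quota stays equal to $q$ during the next $L$ updates. Then $X$ can be kept valid during these updates with recourse $64$, in such a way that $|T\setminus X|\le4L$ at the end.
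\end{lemma}
\begin{proof}
Call the hosts that are in $H_q$ at the start \emph{old}, and those added later \emph{new}. For each old host $v$, fix a proxy $\tau(v)\in T$. We maintain for every current host $v\in H_q$ an \emph{assigned} proxy $\pi(v)\in X$. Initially, $\pi(v)=\tau(v)$ if $\tau(v)\in X$, and $\pi(v)$ is any proxy in $X$ otherwise.

Whenever we assign a point $x\notin X$ to one or more hosts, we swap $x$ into $X$ for a point that is now assigned to no host. Such a point exists, because there are at most $k$ hosts and at least one of them is assigned to $x$.

Let $m$ be the initial value of $|T\setminus X|$. We prepare a list of $2m\le60L$ tasks.
\begin{itemize}
\item The first $m$ tasks correspond to the points $x$ that are initially in $T\setminus X$. The task for $x$ assigns $x$ to all remaining old hosts $v$ with $\tau(v)=x$, if there are any.
\item Each of the last $m$ tasks swaps an unassigned point of $X\setminus T$ for a point of $T\setminus X$. If either point does not exist, the task is \emph{idle}.
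\end{itemize}
After each update, we drop the assignments of the hosts that have left $H_q$, assign to each new host its own seat, and perform the next $60$ tasks. The clustering stays valid, and by Theorem~\ref{thm:fixed}(c) the recourse is at most $4+60$. All tasks are finished after $L$ updates.

Now consider $f=|T\setminus X|$. No task increases $f$. Each new host increases $f$ by at most one, and there are at most $4L$ new hosts. If none of the last $m$ tasks is idle, each of them decreases $f$ by one, so $f\le m+4L-m=4L$ at the end.

Otherwise, consider an idle task. At that time, every remaining old host $v$ has $\pi(v)=\tau(v)\in T$. So either $f=0$, or every point of $X\setminus T$ is assigned to a new host. Since $|T|\le|X|$, we have $f\le|X\setminus T|$. In both cases, $f$ is at most the number of new hosts that have appeared so far. This inequality persists, so $f\le4L$ at the end.
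\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep $X$ valid after every update, which suffices by Lemma~\ref{lem:valid} and Proposition~\ref{prop:cover}. We divide the updates into phases, and maintain at the start of every phase that
\begin{equation}\label{eq:phase}
|Y_p\setminus X|\le10D .
\end{equation}
Initially there are no hosts, so any clustering is valid and satisfies \eqref{eq:phase}. Below, $n$, $p$, $D$, and $Y_p$ refer to the start of a phase, and primed symbols refer to its end.

\emph{Case 1: $D\le1$.} The phase consists of one update. Since $k>64$, we have $p'=p$. By \eqref{eq:phase} and Theorem~\ref{thm:fixed}(c), $|Y'_p\setminus X|\le14$. Take a target $T\subseteq Y'_p$ for the updated population, and swap the points of $T\setminus X$ into $X$ for points outside $T$. This takes at most $14$ swaps. The result $X'$ is valid and satisfies $|Y'_p\setminus X'|\le D'$.

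\emph{Case 2: $D\ge2$.} The phase consists of $L=\floor{D/2}$ updates. Every positive multiple of $k$ is at distance at least $D>L$ from $n$, so the quota does not change during the phase. Take a target $T$ at the start of the phase. By \eqref{eq:phase}, $|T\setminus X|\le10D\le30L$, so we can apply Lemma~\ref{lem:chase}. At the end of the phase,
\[
|Y'_p\setminus X'|\le|Y'_p\setminus Y_p|+|Y_p\setminus T|+|T\setminus X'|\le4L+D+4L\le5D .
\]
If $p'=p$, then $D'\ge D-L\ge D/2$, and \eqref{eq:phase} holds again.

Suppose that $p'\ne p$. Then $|n-p'k|\ge D$ by the choice of $p$, and $|n-p'k|+D\ge k$. It follows that $|n-p'k|\ge k/2$ and
\[
D'\ge|n-p'k|-\frac D2\ge\frac{|n-p'k|}{2}\ge\frac k4 .
\]
By Lemma~\ref{lem:target}, $|Y'_{p'}|\le k+D'\le5D'$, so \eqref{eq:phase} holds in this case too.

In both cases the recourse is at most $64$, and all steps take polynomial time.
\end{proof}

\section{Discussion}\label{sec:discussion}

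We have shown that proportional fairness is compatible with constant worst-case recourse, without extra centers and without enlarging the coalitions. Our approximation factors are large, mainly because of the gap $B$ between levels. We do not know the best factor attainable with constant recourse, or whether it exceeds the best factor for a fixed population.

The core protects deviations to a single center. A natural next step is to maintain guarantees under which a group of $t\cdot n/k$ agents receives $t$ nearby centers~\citep{ALCV24,KP24}. Our analysis does not extend directly, since it uses that at most one claim of each level lies near any location. Another direction is to let the feasible centers change along with the agents, which would combine our model with that of \citet{DP25}. Finally, we have only bounded the update time by a polynomial, and it would be interesting to make it sublinear in $n$.

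\end{document}
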